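\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\def\e{\varepsilon}
\def\d{\partial}
\def\l{\lambda}
\def\o{\omega}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\A{\mathcal A}
\def\L{\mathcal L}
\def\sC{\mathsf C}
\def\sd{\mathsf d}
\def\se{\mathsf e}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Validity and failure of the Davey-Stewartson approximation for the three-dimensional Maxwell-Landau-Lifshitz system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize {\bf Abstract} - We consider the Maxwell-Landau-Lifshitz system in three space dimensions, with highly oscillatory data of amplitude $O(1)$. The Davey-Stewartson system has an elliptic mean field on the whole lower branch of the dispersion relation, and on part of the upper branch. On the lower branch, for every wave vector, we justify the Davey-Stewartson approximation with error $O(\e)$ up to time $T/\e$, for every $T$ below the lifespan of the envelope. The envelope may be large and the initial corrector need not be prepared. For almost every wave vector in the elliptic part of the upper branch, we show that the approximation can fail by $O(1)$ at time $O(|\ln\e|)$. For this system, times $O(1/\e)$ had been reached by Lu \cite{Lu} in one space dimension, and times $O(|\ln\e|)$ by Colin and Lannes \cite{CL} in several.\par}

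\tableofcontents

\section{Introduction}

In an undamped ferromagnet, the electric field, the magnetic field and the magnetization solve, in suitable units,
$$
\d_t\mathbf E=\curl\mathbf H,\qquad \d_t(\mathbf H+\mathbf M)=-\curl\mathbf E,\qquad \d_t\mathbf M=-\mathbf M\times\mathbf H,\qquad x\in\R^3 .
$$
We use the scaling and normalization of \cite{Lu}, and write $(\mathbf E,\mathbf H,\mathbf M)=(0,e_1,e_1)+\e u(\e t,\e x)$. Then $u=(E,h,m)\in\R^9$ solves
\begin{equation}\label{sys}
\L u:=\d_tu+A(\d_x)u+\frac1\e L_0u=B(u,u).
\end{equation}
The symmetric matrix $A(\xi)$, the skew-symmetric matrix $L_0$ and the symmetric bilinear map $B$ are given by
\begin{gather*}
A(\xi)u=(-\xi\times h,\ \xi\times E,\ 0),\qquad L_0u=\big(0,\ -e_1\times(h-m),\ e_1\times(h-m)\big),\\
B(u,u)=(0,\ m\times h,\ -m\times h).
\end{gather*}
For $\xi\ne0$, the Hermitian matrix $\A(\xi)=A(\xi)+L_0/i$ has a kernel of dimension three and six simple eigenvalues $\pm\l_j(\xi)$. We call $\l_1>\l_2>\l_3>0$ the upper, middle and lower branches.

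A \emph{carrier} is a couple $\beta=(\o,k)$ with $k\neq0$ and $\o=\l_j(k)$. We denote by $W$ an associated unit eigenvector, and by $c=\nabla\l_j(k)$ the group velocity. The data are
\begin{equation}\label{data}
u(0,x)=g_0(x)We^{ik\cdot x/\e}+c.c.+\e a_1(x,k\cdot x/\e),
\end{equation}
where $a_1(x,\theta)$ is real, $2\pi$-periodic in $\theta$, and may depend on $\e$.

Leblond \cite{Le} derived formally a Davey-Stewartson system for the envelope over times $O(1/\e)$. Its justification on this time scale is the goal set in \cite{Lu}, where it is achieved for solutions depending on $x_1$ only. Three new issues arise in $\R^3$.

\smallskip
(1). The carrier resonates with other waves along hypersurfaces of frequencies, on which the interaction coefficients do not vanish in general. No normal form removes these interactions, which have size $O(1)$.

\smallskip
(2). A stable resonance may still make derivatives grow, and an unprepared corrector excites all the branches above all the harmonics of $k$.

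\smallskip
(3). Long waves of amplitude $\e$, and the quadratic self-interaction of the corrector, both act on the time scale $1/\e$.

\subsection{Context}

\subsubsection{Transparency}

Joly, M\'etivier and Rauch \cite{JMR} introduced strong transparency: the interaction coefficients are bounded by the resonance phases. For systems of Maxwell-Bloch type with this property, Colin \cite{C} justified the Davey-Stewartson approximation over times $O(1/\e)$. Lu and Zhang \cite{LZ} allow a fractional power of the phase, but their coefficients still vanish at the resonances. Without such a structure, Colin and Lannes \cite{CL} reach times $O(|\ln\e|)$. To our knowledge this is the best earlier result for \eqref{sys}-\eqref{data} in $\R^3$.

Lu \cite{Lu} showed that \eqref{sys} is strongly transparent for solutions depending on $x_1$ only. His main theorem gives existence up to $T/\e$ for $T$ small enough. The error is $O(\e+T)$ for a general corrector, and $O(\e)$ for a prepared one. The obstacle he identifies in $\R^3$ is the description of the resonances.

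\subsubsection{Stable and unstable resonances}

Schneider \cite{Sch} observed that a non-transparent resonance can be handled by a weighted energy when the carrier is stable in the associated three-wave system. Lu and Texier \cite{LT} gave a general sign criterion, in another scaling. We use the same idea. Our weight is built from the wave action, as the Manley-Rowe relations suggest.

It is classical in plasma physics that a large localized pump is unstable if it decays into two waves which leave it in opposite directions; see Kaup, Reiman and Bers \cite{KRB}. We locate such decays for \eqref{sys}, and reach the nonlinear regime by Grenier's method \cite{Gr}. Haas and Schneider \cite{HS} proved the failure of another amplitude system without periodic boundary conditions.

We also borrow bounded exponential weights from Doi \cite{Doi}, a local smoothing argument from Kenig, Ponce and Vega \cite{KPV}, and the notion of space-time resonance from Germain, Masmoudi and Shatah \cite{GMS}.

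\subsection{Description of the results}

In the variables $\tau=\e t$, $y=x-ct$, the Davey-Stewartson system is
\begin{equation}\label{DS}
\left\{\begin{aligned}
&\d_\tau g-\tfrac i2\l_j''(k)(\d_y,\d_y)g=i\o(\mathbf q\cdot\mathsf h)g+\nu_0|g|^2g,\qquad g(0)=g_0,\\
&\curl\curl\mathsf h+(c\cdot\nabla)^2\mathsf b=0,\qquad \dv\mathsf b=0,\qquad \mathsf b=\mathsf M\mathsf h+\mathbf q|g|^2 .
\end{aligned}\right.
\end{equation}
Here $\mathsf M={\rm diag}(1,2,2)$, and the constants $\mathbf q\in\R^3$, $\nu_0$ are given in Section 2.2. The equations for $\mathsf h$ are elliptic exactly when $|c|<1/\sqrt2$, and we then call the carrier \emph{subsonic}. By Lemma \ref{branches}, all carriers on the lower branch are subsonic, and none on the middle branch is. On the upper branch, the subsonic wave vectors form an open set which contains all small $k\ne0$.

For a subsonic carrier and $g_0$ in the Schwartz space $\mathcal S(\R^3)$, the system \eqref{DS} has a maximal solution $g\in C^\infty([0,T^*);\mathcal S)$, with $0<T^*\le\infty$. We put
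$$
u_0(t,x)=g(\e t,x-ct)\,We^{i(k\cdot x-\o t)/\e}+c.c.
$$

\begin{theo}\label{th1}
Let $k\in\R^3\setminus\{0\}$, $\o=\l_3(k)$, $g_0\in\mathcal S(\R^3)$ and $T<T^*$. Let $s\ge4$ be an integer, $\nu>1$ and $A_0>0$. There exist $\e_0,C>0$ such that the following holds whenever $0<\e<\e_0$ and
\begin{equation}\label{a1}
\|\la x\ra^\nu a_1\|_{H^s(\R^3\times\T)}\le A_0 .
\end{equation}

{\rm\bf i.} The solution of \eqref{sys}-\eqref{data} exists on $[0,T/\e]$. It has the form $V(t,x,(k\cdot x-\o t)/\e)$, with $V\in C([0,T/\e];H^s(\R^3\times\T))$.

{\rm\bf ii.} For $0\le t\le T/\e$,
$$
\big\|V(t)-\big(g(\e t,x-ct)We^{i\theta}+c.c.\big)\big\|_{H^s(\R^3\times\T)}+\|u(t)-u_0(t)\|_{L^\infty(\R^3)}\le C\e .
$$
\end{theo}

No non-resonance condition is imposed on $k$, and no preparation on $a_1$. The time $T$ covers the whole lifespan of the envelope. The rate is optimal, being that of the initial error. The next theorem shows that the choice of the branch is essential.

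\begin{theo}\label{th2}
For almost every $k$ with $|\nabla\l_1(k)|<1/\sqrt2$, and $\o=\l_1(k)$, there is $g_0\in\mathcal S(\R^3)$ with the following property. For all $s,\nu$, there are constants $A_0,C,\delta_0>0$ and, for all small $\e$, a corrector satisfying \eqref{a1}, such that the solution of \eqref{sys}-\eqref{data} exists up to a time $t_\e\le C|\ln\e|$ at which
$$
\|u(t_\e)-u_0(t_\e)\|_{L^\infty(\R^3)}\ge\delta_0 .
$$
\end{theo}

Thus, up to a null set of subsonic carriers, the approximation holds over diffractive times for all these data if and only if the carrier lies on the lower branch. On the upper branch, the logarithmic time scale is the best possible in general.

We do not treat non-subsonic carriers, nor the exceptional null set in Theorem \ref{th2}, which may include the direction $e_1$. Unlike \cite{Lu}, we take smooth envelopes and assume spatial decay of the data.

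Section 2 constructs the WKB solution. Section 3 describes the resonances of the lower branch. Sections 4 and 5 prove Theorem \ref{th1}, and Section 6 proves Theorem \ref{th2}.

\medskip
We end with some notation. The product $u\cdot u'$ is bilinear, and $(u|u')=u\cdot\overline{u'}$. The subscript $\perp$ denotes the part orthogonal to $e_1$, and $F_m$ is the third block of $F\in\mathbb C^9$. We write $W=(E_W,h_W,m_W)$ and $\se=(0,-e_1,e_1)$. The orthogonal projector on $\ker L_0$ is $\pi_0$. The one on $\ker\A(\xi)$ is $\Pi_s(\xi)$, and $\Pi=1-\Pi_s$.

\section{WKB expansion and approximate profile}

\subsection{Spectral decomposition}

Let $r=|\xi|$ and $\gamma=\xi_1^2/r^2$. The equation $\A(\xi)u=\l u$ reads
\begin{equation}\label{eig}
\l E=-\xi\times h,\qquad \l(h+m)=\xi\times E,\qquad i\l m=e_1\times(h-m).
\end{equation}
For $\xi\ne0$, the kernel is spanned by $(\xi,0,0)$, $(0,\xi,\xi)$ and $(0,0,e_1)$. It lies in $\ker L_0$, and $\Pi_s$ is smooth and homogeneous of degree zero. If $\l\neq0$, then
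\begin{equation}\label{pol}
m_1=0,\qquad (r^2-\l^2)h=\l^2m-(\xi\cdot m)\xi .
\end{equation}
The characteristic polynomial \cite[Section 1.1.3]{Lu} can be written $\l^3\mathcal F$, with
$$
\mathcal F=\l^2(r^2-\l^2)^2-(r^2-2\l^2)(r^2+|\xi_\perp|^2-2\l^2).
$$
At the origin, $\l_1(0)=2$ is simple and $\l_2(0)=\l_3(0)=0$.

\begin{lem}\label{branches}
{\rm(a)} For $\xi\ne0$, we have $0<\l_3<r/\sqrt2\le\l_2\le r<\l_1$ and $\d_r\l_j>0$. The quotients $\l_1/r$ and $\l_3/r$ decrease strictly with $r$. The quotient $\l_2/r$ increases strictly if $\gamma>0$, and equals $1$ if $\gamma=0$.

{\rm(b)} Uniformly in $\gamma$, $\l_3\to\sqrt{2-\gamma}$ as $r\to\infty$, and $\d_r\l_3\to1/\sqrt2$ as $r\to0$. The function $\d_r\l_3$ decreases strictly with $r$. For $0<\gamma<1$, we have $\d_\gamma\l_1>0$ and $\d_\gamma\l_2,\d_\gamma\l_3<0$.

{\rm(c)} We have $|\nabla\l_j|\le1$ and $4|\nabla\l_3|^2\le2-\l_3^2$. If $\l_3<1$, then $r^2/\l_3^2\le(2-\l_3)/(1-\l_3)$.
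\end{lem}

\begin{proof}
With $X=r^2/(r^2-\l^2)$, the equation $\mathcal F=0$ becomes
$$
\l^2=(2-X)(2-\gamma X),\qquad r^2=\l^2\frac X{X-1}.
$$
For fixed $\gamma$, $r$ runs monotonically over $(0,\infty)$ when $X$ runs over $(-\infty,0)$, $(2/\gamma,\infty)$ or $(1,2)$. These intervals parametrize $\l_1,\l_2,\l_3$, except that $\l_2=r$ when $\gamma=0$. Differentiation gives
$$
(1+G)\frac{d\l}\l=G\frac{dr}r-\frac{X\,d\gamma}{2(2-\gamma X)},\qquad G=X(X-1)\Big(\frac1{2-X}+\frac\gamma{2-\gamma X}\Big).
$$
Here $G>0$ on the first and third intervals, and $G<-1$ on the second. On the third, $G$ and $\l/r$ increase with $X$, $r$ decreases, and $2-\l\le X\le2-\l^2/2$. This proves (a), (b) and the last claim of (c).

For a unit eigenvector $u$, we have $\zeta\cdot\nabla\l=(A(\zeta)u|u)$, so $|\nabla\l|\le2|E||h|\le1$. By \eqref{eig}, $|h+m|=r|E|/\l$ and $(h+m|h)=|E|^2$. Hence $1=|u|^2=2|h|^2+|E|^2/(X-1)$. On the lower branch this gives $|\nabla\l|^2\le(X-1)/2\le(2-\l^2)/4$.
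\end{proof}

We need two properties of $B$. Define the symmetric trilinear form
$$
\sC(u,u',u'')=h_1\,m'\cdot m''+h_1'\,m\cdot m''+h_1''\,m\cdot m'.
$$

\begin{lem}\label{alg}
If $u,u',u''$ solve \eqref{eig} with nonzero eigenvalues $\l,\l',\l''$ and arbitrary wave vectors, then
\begin{equation}\label{MR}
2B(u,u')\cdot u''=i\l''\sC(u,u',u'')-i(\l+\l'+\l'')h_1''\,m\cdot m'.
\end{equation}
For arbitrary functions $u,u'$,
\begin{equation}\label{pi0B}
\begin{aligned}
2\pi_0B(u,u')&=\big(m\cdot(L_0u')_m+m'\cdot(L_0u)_m\big)\se\\
&=\e\big(m\cdot(\L u')_m+m'\cdot(\L u)_m-\d_t(m\cdot m')\big)\se .
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
With $d=h-m$, the left side of \eqref{MR} is $(m\times d'+m'\times d)\cdot d''$. For each of the three vectors, $m_1=0$, $d_1=h_1$ and $e_1\times d=i\l m$. Therefore
$$
(m\times d')\cdot d''=i\l''h_1'\,m\cdot m''-i\l'h_1''\,m\cdot m'.
$$
Adding the symmetric term gives \eqref{MR}. Next, $\pi_0(0,q,-q)=-q_1\se$ and $m\cdot(e_1\times h')=-(m\times h')_1$. This gives \eqref{pi0B}, because $(\L u)_m=\d_tm+\e^{-1}(L_0u)_m$.
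\end{proof}

Since $(L_0W)_m=i\o m_W$, we get the weak transparency relation $\pi_0B(W,\overline W)=0$.

\subsection{The WKB expansion}

Let the carrier be subsonic. Put $L_p=i(\A(pk)-p\o)$ and $\mathcal D=A(\d_y)-c\cdot\d_y$. By Lemma \ref{branches}(a), $L_p$ is invertible for $|p|\ge2$. Otherwise $L_p^{-1}$ denotes the partial inverse. We look for real trigonometric polynomials $V_n=\sum_pV_{np}(\tau,y)e^{ip\varphi}$, with $V_0=gWe^{i\varphi}+c.c.$, such that
\begin{equation}\label{casc}
LV_1+\mathcal DV_0=B(V_0,V_0),\qquad LV_2+\mathcal DV_1+\d_\tau V_0=2B(V_0,V_1),
\end{equation}
where $L$ acts as $L_p$ on the harmonic $p$.

\medskip
\textbf{Terms in $O(1)$.} Since $((A(\zeta)-c\cdot\zeta)W|W)=0$ for all $\zeta$, the first equation is solved by
$$
V_{11}=-L_1^{-1}\mathcal D(gW),\qquad V_{12}=g^2L_2^{-1}B(W,W),\qquad V_{10}=(\mathsf E,\mathsf h,\mathsf h_\perp+\mathbf q|g|^2).
$$
Here $\mathsf E,\mathsf h$ are still free, and $\mathbf q=-|m_W|^2e_1-2\re(\overline{h_{W,1}}\,m_W)$.

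\medskip
\textbf{Terms in $O(\e)$, $p=0$.} The condition $\pi_0F=0$ means that the first block of $F$, the sum of the other two, and $e_1\cdot F_m$ vanish. Let $m^n=(V_n)_m$. By \eqref{pi0B} and the first equation in \eqref{casc},
$$
2e_1\cdot B(V_0,V_1)_m=\o\d_\varphi(m^0\cdot m^1)+\tfrac12c\cdot\nabla|m^0|^2.
$$
The mean of this function is $|m_W|^2c\cdot\nabla|g|^2=e_1\cdot(\mathcal DV_{10})_m$. So the last solvability condition holds. With $\mathsf b$ as in \eqref{DS}, the other two are
$$
c\cdot\nabla\mathsf E+\curl\mathsf h=0,\qquad c\cdot\nabla\mathsf b=\curl\mathsf E .
$$
At the frequency $\eta$, let $n=\eta/|\eta|$ and let $\pi_n$ be the projector on $n^\perp$. A divergence-free solution $(\mathsf E,\mathsf b)$ is given by
$$
\hat{\mathsf b}\perp n,\qquad \pi_n\big(\mathsf M^{-1}-(c\cdot n)^2\big)\hat{\mathsf b}=\pi_n\mathsf M^{-1}\mathbf q\,\widehat{|g|^2},\qquad \hat{\mathsf E}=-(c\cdot n)\,n\times\hat{\mathsf b}.
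$$
This is the second line of \eqref{DS}. The lowest eigenvalue of $\pi_n\mathsf M^{-1}$ on $n^\perp$ is $1/2>|c|^2$. Hence $V_{10}$ is obtained from $|g|^2$ by a smooth multiplier, homogeneous of degree zero.

\medskip
\textbf{Terms in $O(\e)$, $p=1$.} Second order perturbation theory for the simple eigenvalue $\o$ gives $(\mathcal DV_{11}|W)=-\frac i2\l_j''(k)(\d_y,\d_y)g$. From \eqref{eig} we get $(2B(W,(\mathsf E,\mathsf h,\mathsf h_\perp))|W)=i\o\,\mathbf q\cdot\mathsf h$. The solvability condition is thus the first line of \eqref{DS}, with
$$
\nu_0=2\big(B(W,(0,0,\mathbf q))+B(\overline W,L_2^{-1}B(W,W))\,\big|\,W\big).
$$

The nonlinearity in \eqref{DS} satisfies tame estimates in $H^n(\R^3)$ for $n\ge2$. There is therefore a maximal solution in $C^\infty([0,T^*);H^\infty)$. It solves a linear Schr\"odinger equation with a potential in $H^\infty$, so induction on polynomial weights shows that it stays in $\mathcal S$. We finally define $V_2$ by applying $L_p^{-1}$. All coefficients are smooth in $\tau$ with values in $H^\infty$, and those of $V_0$ and $\d_\varphi V_1$ take values in $\mathcal S$.

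\subsection{The approximate solution and the constraints}

We treat the initial phase $\theta\in\T$ as a variable. That is, we solve \eqref{sys} for each $\theta$, with $k\cdot x/\e$ replaced by $\theta+k\cdot x/\e$ in \eqref{data}. Set
$$
\varphi=\theta+\frac{k\cdot x-\o t}\e,\qquad Y=\Big(\d_x-\frac k\e\d_\theta,\ \d_\theta\Big),\qquad \|u\|_j^2=\sum_{|\alpha|\le j}\|Y^\alpha u\|^2_{L^2(\R^3\times\T)} .
$$
If $u=V(t,x,\varphi)$, then $\|u\|_j$ is the $H^j$ norm of $V$. For $j\ge3$ it is an algebra norm, it controls $L^\infty$, and it obeys the usual tame estimates, uniformly in $\e$. The fields $Y$ commute with $\L$ and with all Fourier multipliers.

Let $u_n=V_n(\e t,x-ct,\varphi)$ and $u^a=u_0+\e u_1+\e^2u_2$. With $D=-i\d_x$, define
$$
\mathcal I(u)=\Pi_s(D)\big(u+\tfrac\e2|m|^2\se\big).
$$

\begin{prop}\label{wkb}
For exact solutions, $\mathcal I(u)$ does not depend on time. On $[0,T/\e]$ we have $\L u^a=B(u^a,u^a)+\e^2R$, with $\|R\|_j\le C_j$ and $\|\mathcal I(u^a)\|_j\le C_j\e^2$ for all $j$.
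\end{prop}

\begin{proof}
The bound on $R$ follows from \eqref{casc}. Suppose that $\L u=B(u,u)+F$. We use $\Pi_s\L=\d_t\Pi_s$, $\Pi_s=\Pi_s\pi_0$, \eqref{pi0B} and $m\cdot B(u,u)_m=0$, and obtain
$$
\d_t\mathcal I(u)=\Pi_s\big(F+\e(m\cdot F_m)\se\big).
$$
This proves the first claim. Write $\mathcal I(u^a)=\sum_pI_p(\tau,y)e^{ip\varphi}$, a finite sum. The $I_p$ are bounded in $L^2_y$ with all their derivatives, and in the same sense
$$
(-ip\o-\e c\cdot\nabla+\e^2\d_\tau)I_p=O(\e^3).
$$
For $p\neq0$, using this twice gives $I_p=O(\e^2)$. Finally $I_0=\e\Pi_s(V_{10}+|m_W|^2|g|^2\se)+O(\e^2)$. The first term vanishes, since $\dv\mathsf E=\dv\mathsf b=0$ and $\mathbf q_1=-|m_W|^2$.
\end{proof}

\section{Resonances of the lower branch}

A \emph{mode} is a point $P=(\l,\xi)$ of the set $\Gamma=\{(\pm\l_j(\xi),\xi)\}\setminus\{0\}$. It has a unit eigenvector $W_P$ and a group velocity $v(P)$. The mode $-P$ has the eigenvector $\overline{W_P}$ and the same velocity. The \emph{defect} of two modes $P$ and $P'=(\l',\xi')$ is
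$$
\sd=|P'-P-\beta| .
$$
Let $B_+=2B(W,\cdot)$ and $B_-=2B(\overline W,\cdot)$. With $\sC_{PP'}=\sC(W,W_P,\overline{W_{P'}})$, the identity \eqref{MR} gives
\begin{equation}\label{coef}
(B_+W_P|W_{P'})=-i\l'\sC_{PP'}+O(\sd),\qquad (W_P|B_-W_{P'})=i\l\,\sC_{PP'}+O(\sd).
\end{equation}
From now until the end of Section 5, $\o=\l_3(k)$.

\subsection{Absence of decay}

\begin{prop}\label{subadd}
For all nonzero $\xi,\xi'$, we have $\l_3(\xi+\xi')<\l_3(\xi)+\l_3(\xi')$.
\end{prop}

\begin{proof}
We first show that $K_l=\{\l_3\le l\}$ is convex when $\ell=l^2\le2/3$. On its boundary, put $\rho=r^2/\ell-2>0$, $x=\xi_1^2/\ell$ and $z=|\xi_\perp|^2/\ell$. The equation $\mathcal F=0$ gives
$$
z=2\ell+\frac\ell\rho-(1-\ell)\rho,\qquad x=2(1-\ell)+(2-\ell)\rho-\frac\ell\rho .
$$
Let $a=-\rho z'=(1-\ell)\rho+\ell/\rho$ and $b=\rho x'=a+\rho$. The meridian $(\sqrt x,\sqrt z)$ has slope $-(a/b)\sqrt{x/z}$, and
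$$
\rho\frac d{d\rho}\ln\Big(\frac ab\sqrt{\frac xz}\Big)=\frac12\Big(\frac bx+\frac az\Big)-\frac{2\ell}{ab}.
$$
It is enough to show that this is nonnegative. We have
\begin{gather*}
a^2=(1-\ell)z^2+\ell(z-2)^2,\qquad b^2=\ell(2-\ell)x^2+((1-\ell)x-2)^2,\\
ab\ge\ell f_1,\qquad f_1=(\sqrt{1-\ell}+\sqrt{2-\ell})^2 .
\end{gather*}
So we need $f_1f_2\ge4$, where $f_2=\sqrt{1-\ell}+\sqrt{\ell(2-\ell)}$. The function $f_1$ is decreasing and $f_2$ is concave. Their endpoint values give $f_1\ge4$, $f_2\ge1$ on $[0,\frac13]$, and $f_1\ge3$, $f_2\ge\frac32$ on $[\frac13,\frac23]$. Convexity follows.

Now let $l=\l_3(\xi)\ge l'=\l_3(\xi')$. Recall that $\l_3(t\zeta)<t\l_3(\zeta)$ for $t>1$ and $\zeta\ne0$. If $l^2\le2/3$, then $K_l$ contains $\xi$ and $(l/l')\xi'$. It therefore contains $l(\xi+\xi')/(l+l')$, and the claim follows.

Let $l^2>2/3$, and suppose that $\l_3(\xi+\xi')\ge l+l'$. Then $l+l'<\sqrt2$, so $l'<1/\sqrt2$. By Lemma \ref{branches}(c) and the convexity of the integrand,
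$$
l'\sqrt{\frac{2-l'}{1-l'}}\ \ge\ |\xi'|\ \ge\ \int_l^{l+l'}\frac{2\,dt}{\sqrt{2-t^2}}\ \ge\ \frac{2l'}{\sqrt{2-(l+l'/2)^2}}\ \ge\ \frac{2l'}{\sqrt{2-2ll'}} .
$$
This forces $l(2-l')\le1$, whereas $l(2-l')>0.81\times1.29>1$.
\end{proof}

\begin{lem}\label{near}
There are $0<\delta<\min(1,|k|/2)$ and $\kappa>0$ such that, for all $P,P'\in\Gamma$:

{\rm(a)} If $|P|<2\delta$, then $|\l-c\cdot\xi|\ge\kappa|P|$ and $|\xi\cdot(v(P)-c)|\ge\kappa|\xi|$.

{\rm(b)} If $|P|<\delta$, then $|P|+|P'-\beta|\le C\sd$. If $|P'|<\delta$, then $|P'|\le C\sd$.

{\rm(c)} If $|P|,|P'|\ge\delta$ and $\sd\le\kappa$, then $\l\l'>0$, $|\l|\ge\kappa\la\xi\ra$ and $|\l'|\ge\kappa\la\xi'\ra$.
\end{lem}

\begin{proof}
Part (a) follows from $|c|<1/\sqrt2$ and Lemma \ref{branches}, with a constant $\kappa_0$ independent of small $\delta$.

In (b) we may assume $\sd<\delta$. Then $P'$ is close to $\beta$ on the lower branch, and $|\l'-\o-c\cdot(\xi'-k)|\le C\delta|P'-\beta|$. Hence $\kappa_0|P|\le2\sd+C\delta(|P|+\sd)$. This gives the first claim for small $\delta$. The second follows by considering $(-P',-P)$.

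Fix this $\delta$. For (c), it is enough to consider sequences with $\sd\to0$. If they converge, the limits satisfy $P'=P+\beta$ and $\l\l'\neq0$. Opposite signs would give $\o=\l'+|\l|$. This contradicts Proposition \ref{subadd} if $\xi,\xi'\ne0$, and contradicts $\o<2$ otherwise.

If $|\xi|\to\infty$, the modes cannot both lie on $\pm\l_3$. Indeed, by Lemma \ref{branches}(b), every limit of $|\l'-\l|$ would be $0$ or at least $2$. Since $\l'-\l$ is bounded, both lie on $\pm\l_1$ or $\pm\l_2$, and (c) is clear.
\end{proof}

\subsection{Harmonic modes}

A mode is \emph{harmonic} if its wave vector lies in $\Z k$.

\begin{lem}\label{harm}
{\rm(a)} If $k$ is not parallel to $e_1$, and $P$ is harmonic with $v(P)=c$, then $P\pm\beta\notin\Gamma$.

{\rm(b)} If $P$, $P'$ and $P+P'$ are harmonic modes with the same velocity, then $(B(W_P,W_{P'})|W_{P+P'})=0$.
\end{lem}

\begin{proof}
(a) We may take $P=(\l,pk)$ with $\l>0$. Since $c\cdot k>0$, we have $p\ge1$. We use Lemma \ref{branches}. The middle branch is too fast. On the lower branch $p=1$, and neither $0$ nor $2\beta$ belongs to $\Gamma$. On the upper branch, the signs of $\d_\gamma\l_j$ exclude $0<\gamma<1$.

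There remains the upper branch with $\gamma=0$. With $a=\sqrt2$ and $F(t)=\frac12\sqrt{2+t^2}$, we then have
$$
\l_1(r)=F(r+a)+F(r-a),\qquad\l_2(r)=r,\qquad \l_3(r)=F(r+a)-F(r-a).
$$
Let $q=|k|\le r=pq$, with $\l_1'(r)=\l_3'(q)=|c|$. Since $\l_1$ is convex and $\l_3$ is concave, $\l_1'(q)\le\l_3'(q)$ and $\l_1'(r)\ge\l_3'(r)$. This means $q\le a\le r$. The equality
$$
F'(r+a)+F'(r-a)=F'(q+a)+F'(a-q)
$$
then gives $0\le r-a\le a-q$. Now $F''$ is positive, even, and decreasing on $\R_+$. So, for $0\le t\le q$,
$$
\l_1''(r+t)>F''(r-a+t)\ge F''(a-q+t)>-\l_3''(q-t).
$$
Two integrations give $\l_1(r+q)>\l_1(r)+\o$. Since $\l_1(r)-r$ decreases and $r\le2a-q$,
$$
\l_1(r)+\o-r-q\ge F(3a-q)+F(a+q)-2a>0 .
$$
Finally, $|c|q<\o<q$ and the convexity of $\l_1$ give $r-q<\l_1(r)-\o<\l_1(r-q)$. Thus both points $P\pm\beta$ lie strictly between the middle and upper branches.

(b) If the common velocity is orthogonal to $k$, the three wave vectors vanish and the three frequencies are $\pm2$, which is impossible. Otherwise, after changing signs and reordering, one mode is the sum of the other two, the frequencies are positive, and the wave vectors lie on one half-line.

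If $0<\gamma<1$, Lemma \ref{branches} shows that the three modes lie on one branch. This contradicts the strict monotonicity of $\l_j/r$. If $\gamma=1$, then $h_1=0$ for the three modes, by \eqref{eig}. If $\gamma=0$, either all three lie on the middle branch, which has speed $1$, or none does. In the first case the eigenvectors are $(-\xi\times e_1/\l,e_1,0)$, so $m=0$. In the second, $h_1=0$ by \eqref{pol}. In each case $\sC=0$, and \eqref{MR} concludes.
\end{proof}

\section{Wave action and long time linear estimates}

Multipliers are functions of $(\xi,p)$, evaluated at $(\e D,-i\d_\theta)$. A function on $\Gamma$ defines a multiplier, which acts on $W_P$ by its value at $P$ and vanishes on $\ker\A(\xi)$. In this sense, $N=1_{|P|<\delta}$ is the projector on long waves. The scalar product of $L^2(\R^3\times\T)$ is $\la\cdot,\cdot\ra$, and $S(t)=e^{-it\A(\e D)/\e}$. We write $g$ for $g(\e t,x-ct)$ and set
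$$
\Lambda=2B(u_0,\cdot)=ge^{i\varphi}B_++\bar ge^{-i\varphi}B_- .
$$
A family $z$, bounded in $L^\infty([0,t_\e];L^2)$ with $t_\e\le T/\e$, is called \emph{almost free} if, for each $L>0$,
$$
\e\int_0^{(t_\e-L)_+}\!\!\int_0^L\|z(t+\sigma)-S(\sigma)z(t)\|_0\,d\sigma\,dt\longrightarrow0\qquad\text{as }\e\to0 .
$$

\begin{prop}\label{lin}
Let $w=\Pi w$ solve $\L w=\Pi\Lambda w+f$ on $[0,t_\e]\subset[0,T/\e]$, with $\e$ small. Put $\mathcal N_j=\|w(0)\|_j+\int_0^{t_\e}\|f\|_j\,dt$.

{\rm(a)} For $0\le j\le s$, we have $\sup_t\|w\|_j\le C\mathcal N_j$, where $C$ depends only on $k,g,T,s$.

{\rm(b)} If $\mathcal N_1$ stays bounded as $\e\to0$, then $w$ is almost free. If also $w(0)=0$ and $Nf=0$, there is an almost free family $z=\Pi z$ such that
$$
\sup_t\|w\|_0^2\le C\e^2+C\sup_t\Big|\int_0^t\la f,z\ra\,dt'\Big| .
$$
\end{prop}

The proof occupies the rest of this section.

\subsection{Transparent forms}

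An \emph{envelope} is a function $G=G_0(\e t,x-ct)$ with $G_0\in C^1([0,T];\mathcal S)$. For $z=\Pi z$, take the harmonic $p$ in $\theta$ and the Fourier transform in $x$ at $\xi/\e$, and let $\hat z_p(P)$ be the component along $W_P$. We consider forms
$$
\mathcal Q(z,z')=\sum\iint e^{-i\o t/\e}\,\hat G(t,\zeta)\,\mathsf x_p(P,P')\,\hat z_p(P)\,\overline{\hat z'_{p+1}(P')}\,d\eta\,d\zeta ,
$$
where $\xi=\e\eta$, $\xi'=\xi+k+\e\zeta$, and the sum is over $p$ and the branches. They are bounded on $L^2\times L^2$ by $C\|\hat G\|_{L^1}\sup|\mathsf x|$. If $a,a'$ are matrix multipliers, $\la Ge^{i\varphi}az,a'z'\ra$ is such a form, with $\mathsf x$ a constant multiple of $(aW_P|a'W_{P'})$.

The form is \emph{transparent} if $|\mathsf x|\le C\min(1,\sd)$. We use the same word for finite sums, and for forms containing $e^{-i\varphi}$, with $-\beta$ in place of $\beta$. By the symmetry $P\mapsto-P$, we only ever discuss the sign $+$.

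\begin{lem}\label{nf}
If $\mathcal Q$ is transparent, then
$$
\Big|\int_0^t\mathcal Q(z,z')\Big|\le C\e\sup_{[0,t]}\|z\|_0\|z'\|_0+C\e\int_0^t\big(\|z\|_0\|z'\|_0+\|\L z\|_0\|z'\|_0+\|z\|_0\|\L z'\|_0\big).
$$
\end{lem}

\begin{proof}
Let $\Phi=\l'-\l-\o$, so that $\sd\le|\Phi|+\e|\zeta|$. The region $|\Phi|\le\e|\zeta|$ gives a form of norm $O(\e\|\zeta\hat G\|_{L^1})$. Elsewhere $\mathsf x/\Phi$ is bounded. The product $\mathsf p=e^{-i\o t/\e}\hat z_p(P)\overline{\hat z'_{p+1}(P')}$ satisfies $\d_t\mathsf p=i\Phi\mathsf p/\e$, up to two terms containing $\L z$ and $\L z'$. We integrate by parts in time, and use that $\d_t\hat G$ is bounded in $L^1$.
\end{proof}

We next isolate the harmonic modes which move relative to the carrier. Assume first that $k$ is not parallel to $e_1$. For each $p$, group the modes $(\l,pk)$ with $v\ne c$ into clusters, indexed by $i\le6$. The clusters are single modes, except that for large $|p|$ we group $\l_1$ with $\l_2$, and $-\l_1$ with $-\l_2$. Each cluster is separated from the rest of the spectrum, uniformly in $p$. Its spectral projector $\Pi_{p,i}(\xi)$ is therefore Lipschitz near $pk$, uniformly in $p$.

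For $\xi$ near $pk$ we have $A(k/|k|)=(\A(\xi)+O(1))/(p|k|)$. For large $|p|$, the compression of this matrix to a cluster is thus close to $1$, $-1$ or $0$, while $0<c\cdot k/|k|<1$. Only finitely many other modes remain. So there are a unit vector $e$ close to $k/|k|$, signs $\varsigma_i(p)$, and $\kappa',\delta'>0$ such that
\begin{equation}\label{sign}
\varsigma_i(p)\,\Pi_{p,i}\big(A(e)-c\cdot e\big)\Pi_{p,i}\ge\kappa'\,\Pi_{p,i}\qquad\text{for }|\xi-pk|\le3\delta'.
\end{equation}
Finitely many harmonic modes have velocity $c$. By Lemma \ref{harm}(a), we may assume that every pair of harmonic modes containing one of them has defect larger than $10\delta'$. We also take $\delta'<\delta/4$.

Let $\chi,\chi_1$ be smooth functions of $\xi-pk$ with values in $[0,1]$. We take $\chi=1$ near $0$, supported in the ball of radius $\delta'$. We take $\chi_1=1$ on the ball of radius $2\delta'$, supported in that of radius $3\delta'$. Set
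$$
Q_i=\chi_1\Pi_{p,i},\qquad Q=\sum_iQ_i,\qquad z_i=Q_i\chi z,\qquad y_e=e\cdot(x-ct),\qquad\varrho=\la y_e\ra^{-1}.
$$
If $k$ is parallel to $e_1$, we take instead $Q_i=0$, $e=e_1$ and $\delta'=\delta/5$.

Three elementary facts will be used. First, $\chi$ commutes with $e^{\pm i\varphi}$. Second,
\begin{equation}\label{far}
\|(1-\chi)z\|_0+\|(1-\chi^2)z\|_0\le C\e\|z\|_1 .
\end{equation}
Third, let $F$ be an envelope, or a function of $y_e$ in $H^2(\R)$. Its commutator with a bounded multiplier which is uniformly Lipschitz in $\xi$ is $O(\e)$ on $L^2$, because $\int|\zeta||\hat F|\,d\zeta<\infty$.

Below, $\Lambda'$ denotes any operator $Ge^{\pm i\varphi}B_\pm$ with $G$ an envelope. Note that $|G|\le C\varrho^2$.

\begin{lem}\label{inter}
For $z=\Pi z$ and $z'=\Pi z'$, the form
$$
\la\Lambda'(1-N)\chi z,z'\ra-\sum_i\la\Lambda'z_i,Qz'\ra
$$
is transparent if $k$ is not parallel to $e_1$. Otherwise it is transparent up to an error $O(\e\|z\|_1\|z'\|_0)$.
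\end{lem}

\begin{proof}
We may assume $|\xi-pk|\le\delta'$ and $\sd\le\delta'$. If $|P|<\delta$, then $p=0$ and both coefficients vanish. If $|P'|<\delta$, they are $O(\sd)$ by \eqref{coef} and Lemma \ref{near}(b).

Otherwise, $P$ and $P'$ are within $2\delta'$ and $4\delta'$ of harmonic modes on the same branches. If $k$ is not parallel to $e_1$, neither of these has velocity $c$. Then $Q$ acts as the identity on both sides, and the two coefficients cancel. If $k$ is parallel to $e_1$, then $h_{W,1}=0$, and \eqref{eig} gives $|\l h_1|\le|\xi_\perp|$ for every unit eigenvector. Here $|\l'|\le C|\l|$, so \eqref{coef} bounds the coefficient by $C(\sd+|\xi_\perp|)$. We conclude with $\|\e D_\perp z\|_0\le\e\|z\|_1$.
\end{proof}

\subsection{Removal of the long waves}

By \eqref{eig}, $L_0W_P=O(|\xi|)$ for $|P|<\delta$, so $N(1-\pi_0)=O(|\xi|)$. Using \eqref{pi0B} and $L_0\se=0$, we get
\begin{equation}\label{Nid}
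\begin{aligned}
N\big[2B(u,u')+\e\L((m\cdot m')\se)\big]={}&2N(1-\pi_0)B(u,u')+\e NA(\d_x)((m\cdot m')\se)\\
&+\e N\big(m\cdot(\L u')_m+m'\cdot(\L u)_m\big)\se .
\end{aligned}
\end{equation}
Each term on the right is $\e$ times a multiplier of size $O(\la D\ra)$ applied to a product. We take $(u,u')=(u_0,w)$ and define $n=N\big(w+\e((u_0)_m\cdot w_m)\se\big)$. Since $\L u_0=O(1)$,
\begin{equation}\label{eqn}
\|n-Nw\|_j\le C\e\|w\|_j,\qquad \|\la D\ra^{-1}\L n\|_j\le C\big(\e\|w\|_j+\e\|f\|_j+\|Nf\|_j\big).
\end{equation}

The long waves act on the carrier as a phase shift, which we now subtract. The linear form $\ell=-\o\,\sC(W,\cdot,\overline W)$ has real coefficients. Let $\mathcal T$ be the scalar-valued multiplier
$$
\mathcal TW_P=1_{|P|<\delta}\,\frac{i\e\,\ell(W_P)}{\l-c\cdot\xi},
$$
and let $\phi=\mathcal Tn$. Then
\begin{equation}\label{phi}
(\d_t+c\cdot\nabla)\phi=\ell(n)+\mathcal T\L n .
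\end{equation}
By Lemma \ref{near}(a), the symbol of $\mathcal T$ is $O(|D|^{-1})$. Since $|\eta|^{-1}$ is locally square integrable in $\R^3$, the part $|D|\le1$ of $\mathcal T$ maps $L^2_x$ to $L^\infty_x$. Hence, for every envelope $G$,
\begin{equation}\label{hardy}
\|G\,\mathcal Tz\|_j\le C\|\la D\ra^{-1}z\|_j,\qquad \|\nabla_x\mathcal Tz\|_j\le C\|z\|_j .
\end{equation}

Let $Z=\d_\theta(u_0+\e u_1)$. By \eqref{casc}, $\L Z-\Lambda Z$ is $\e$ times a trigonometric polynomial in $\varphi$ whose coefficients are bounded families of envelopes. By \eqref{eqn}-\eqref{hardy},
$$
(\L-\Lambda)(\phi Z)=\big[\ell(Nw)+A(\nabla\mathcal Tw)-c\cdot\nabla\mathcal Tw\big]\d_\theta u_0+\ldots=:\Lambda Nw-\mathcal Rw+\ldots,
$$
where the dots obey the second bound in \eqref{eqn}, in the norm $\|\cdot\|_j$.

The form $\la\mathcal Rz,z'\ra$ is transparent. Indeed, the part of $\mathcal R$ containing $ge^{i\varphi}$ is supported in $|P|<\delta$, where it sends $W_P$ to
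$$
B_+W_P-i\ell(W_P)W-(A(\zeta)-c\cdot\zeta)W,
$$
with $\zeta=\zeta(P)\in\mathbb C^3$ bounded. By Lemma \ref{near}(b), we may take $W_{P'}=W+O(\sd)$. Then \eqref{coef} gives $(B_+W_P|W_{P'})=i\ell(W_P)+O(\sd)$, and the last term is orthogonal to $W$.

Moreover $|(\Pi_s+N)(\xi)W|\le C|\xi-k|$, so \eqref{hardy} gives $\|(\Pi_s+N)(\phi Z)\|_j\le C\e\|w\|_j$. The new unknown $\tilde w=w-\Pi(\phi Z)$ therefore satisfies
\begin{equation}\label{wt}
\begin{gathered}
\L\tilde w=\Pi\Lambda(1-N)\tilde w+\Pi\mathcal Rw+f+f',\\
\|f'\|_j\le C\big(\e\|w\|_j+\e\|f\|_j+\|Nf\|_j\big),\qquad \|w-\tilde w\|_j\le C\|\la D\ra^{-1}n\|_j\le C\|w\|_j .
\end{gathered}
\end{equation}

\subsection{The action estimate}

Define
\begin{gather*}
M_j(t)=\sup_{[0,t]}\|w\|_j,\qquad \tilde M_j(t)=\sup_{[0,t]}\|\tilde w\|_j,\qquad I_j(t)=\sum_{|\alpha|\le j}\sum_i\int_0^t\|\varrho\,(Y^\alpha\tilde w)_i\|_0^2,\\
\mathcal E_j(t)=\|w(0)\|_j^2+\e M_j^2+M_j\int_0^t\big(\e\|w\|_j+\|f\|_j\big),
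\end{gather*}
and $I_{-1}=0$. A term is \emph{negligible} if its integral over $[0,t]$ is $O(\mathcal E_j(t))$ for all $t$. Call $z=\Pi z$ \emph{admissible} if $\|z\|_0\le C\|w\|_j$ and $\|\L z\|_0\le C(\|w\|_j+\|f\|_j)$. By Lemma \ref{nf}, transparent forms in admissible functions are negligible. Thus, for $|\alpha|\le j$ and admissible $z'$, \eqref{wt} gives
\begin{equation}\label{Ya}
\la\L Y^\alpha\tilde w,z'\ra=\la\Lambda(1-N)Y^\alpha\tilde w,z'\ra+\sum_{|\alpha'|<|\alpha|}\la\Lambda'(1-N)Y^{\alpha'}\tilde w,z'\ra+\text{negligible}.
\end{equation}
The sum is finite, and $\Lambda'$ varies from term to term.

For a large constant $R_0$, we introduce the weight
$$
\mu(P)=\min\Big(R_0,\ \frac{\la\xi-\l k/\o\ra}{|\l|}\Big).
$$
The factor $1/|\l|$ turns energy into action, and the numerator is invariant under $P\mapsto P+\beta$. The weight is bounded below on $\Gamma$. Indeed $|\l|<\sqrt2$ on the lower branch, and $|\xi|\le\sqrt2|\l|$ on the others, while $|k|/\o>\sqrt2$.

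The formula defines a Lipschitz function on $\R^4$, equal to $R_0$ for $\l=0$. We let $\mu$ act as $R_0$ on $\ker\A(\xi)$. Its matrix symbol is then Lipschitz in $\xi$, since a Lipschitz function of a Hermitian matrix is Lipschitz in Hilbert-Schmidt norm.

For $z=Y^\alpha\tilde w$, we have $\frac d{dt}\la z,\mu z\ra=2\re\la\L z,\mu z\ra$. We use \eqref{Ya} with $z'=\mu z$. The real part of the first term is that of a form $\mathcal Q(z,z)$ with coefficient
\begin{multline*}
\mu(P')1_{|P|\ge\delta}(B_+W_P|W_{P'})+\mu(P)1_{|P'|\ge\delta}(W_P|B_-W_{P'})\\
=-i\big(\l'\mu(P')1_{|P|\ge\delta}-\l\mu(P)1_{|P'|\ge\delta}\big)\sC_{PP'}+O(\sd).
\end{multline*}
This is $O(\sd)$. If $|P|<\delta$ or $|P'|<\delta$, use Lemma \ref{near}(b). If $\sd>\kappa$, use that the left side is bounded. In the remaining case, Lemma \ref{near}(c) shows that $\l\l'>0$, and that the minimum is given by its second argument if $R_0$ is large. The bracket is then $\pm(\la\xi'-\l'k/\o\ra-\la\xi-\l k/\o\ra)=O(\sd)$. So this term is negligible.

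In the other terms of \eqref{Ya}, we replace $Y^{\alpha'}\tilde w$ by $\chi^2Y^{\alpha'}\tilde w$, using \eqref{far}. We move one factor $\chi$ to the right and apply Lemma \ref{inter}. Up to negligible terms, what remains is
$$
\sum_{i,i'}\la\Lambda'(Y^{\alpha'}\tilde w)_i,\ \mu z_{i'}\ra .
$$
Commuting $\varrho$ with $\mu$, we conclude that
\begin{equation}\label{en}
\tilde M_j^2\le C\mathcal E_j+C(I_{j-1}I_j)^{1/2}.
\end{equation}

\subsection{Local decay}

We claim that
\begin{equation}\label{mor}
I_j\le C(\tilde M_j^2+\mathcal E_j).
\end{equation}
We may assume that $k$ is not parallel to $e_1$. Let $\Psi=\exp(K\arctan y_e)$ and $\psi=\varrho\Psi^{1/2}$, so that $\Psi'=K\psi^2$. For $z=Y^\alpha\tilde w$,
$$
\frac d{dt}\la z_i,\varsigma_i\Psi z_i\ra=K\la\varsigma_i(A(e)-c\cdot e)\psi z_i,\psi z_i\ra+2\re\la\L z,\chi z'\ra,\qquad z'=Q_i\varsigma_i\Psi z_i .
$$
Since $z_i=Q_iz_i$, we have $\psi z_i=Q_i\psi z_i+O_K(\e\|z\|_0)$. By \eqref{sign}, the first term is at least $K\kappa'\|\psi z_i\|_0^2$, up to a negligible term.

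The function $z'$ is admissible. In the second term we use \eqref{Ya}, move $\chi$ to the left, and apply Lemma \ref{inter}. Up to negligible terms, we obtain a sum of terms $\la\Lambda'(Y^{\alpha'}\tilde w)_{i'},Qz'\ra$ with $|\alpha'|\le j$. Each is bounded by
$$
C\|\psi(Y^{\alpha'}\tilde w)_{i'}\|_0\,\|\varrho\Psi^{-1/2}Qz'\|_0\le C\|\psi(Y^{\alpha'}\tilde w)_{i'}\|_0\big(\|\psi z_i\|_0+C_K\e\|z\|_0\big),
$$
where $C$ does not depend on $K$. We sum over $i$ and $|\alpha|\le j$, and fix $K$ large enough to absorb these terms. Integration in time gives \eqref{mor}.

\subsection{Proof of Proposition \ref{lin}}

By \eqref{en} and \eqref{mor}, $\tilde M_j^2+I_j\le C\mathcal E_j+CI_{j-1}$. Induction gives $\tilde M_j^2+I_j\le C\mathcal E_j$. The energy estimate for $\la D\ra^{-1}n$, with \eqref{eqn} and \eqref{wt}, gives $\|w-\tilde w\|_j^2\le C\mathcal E_j$. Hence $M_j^2\le C\mathcal E_j$, and for small $\e$,
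$$
M_j(t)\le C\mathcal N_j+C\e\int_0^tM_j .
$$
Gronwall's lemma proves (a), and also $I_j\le C\mathcal N_j^2$.

Assume now that $\mathcal N_1$ is bounded. We test \eqref{wt} on $[t,t+\sigma]$ against free solutions of norm one. By \eqref{far} and Lemmas \ref{nf} and \ref{inter}, for $\sigma\le L$,
$$
\|\tilde w(t+\sigma)-S(\sigma)\tilde w(t)\|_0\le C\e(1+L)+C\int_t^{t+L}\Big(\sum_i\|\varrho\tilde w_i\|_0+\|f\|_0\Big).
$$
Since $I_0$ is bounded, the integral of the right side in $t$ is $O_L(\e^{-1/2})$. So $\tilde w$ is almost free.

To obtain the same for $w$, it is enough to show that $\e\int_0^{t_\e}\|\phi Z\|_0\,dt\to0$. We use the local smoothing estimate
\begin{equation}\label{kato}
\int_\R\|\la x-ct\ra^{-1}aS(t)Nz\|_0^2\,dt\le C\sup|a|^2\,\|z\|_0^2,
\end{equation}
valid for bounded multipliers $a$. To prove it, restrict to one branch and to a narrow cone of frequencies around a unit vector $e'$. By Lemma \ref{near}(a), the derivative of $\Omega(\eta)=\l(\e\eta)/\e-c\cdot\eta$ along $e'$ is at least $\kappa/2$ in modulus there. Take $\Omega$ as a variable in place of $e'\cdot\eta$. Plancherel's theorem then bounds the $L^2$ norm on each space-time hyperplane $e'\cdot(x-ct)={\rm const}$, uniformly. This gives \eqref{kato}.

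For $0<\eta_0<1$, the part $|D|\le\eta_0$ of $\phi$ contributes $O(\eta_0^{1/2})$ to $\|\phi Z\|_0$. The rest is a bounded multiplier applied to $\la D\ra^{-1}n$. By \eqref{eqn}, \eqref{kato} and Duhamel's formula, its contribution is bounded in $L^2(0,t_\e)$ by $C(\eta_0)$. We let $\e\to0$ and then $\eta_0\to0$.

Finally, let $w(0)=0$ and $Nf=0$. We repeat the action estimate with $j=0$, keeping the term $\la f,z\ra$, where $z=\mu\tilde w$ is almost free. With $J=\sup_t|\int_0^t\la f,z\ra|$, we get
$$
M_0^2\le C\e M_0^2+C\e M_0\int_0^t(\|w\|_0+\|f\|_0)+CJ .
$$
Gronwall's lemma gives $M_0\le C(\e+J^{1/2})$, which completes (b). \qed

\section{Error estimates}

In the equation for the error, the quadratic term has size $\e$ and acts over a time $T/\e$. To reach every $T<T^*$, we show that it averages out.

\subsection{Averaging of the quadratic term}

\begin{lem}\label{avg}
For $f,f',f''$ in the range of $\Pi$,
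$$
\Big|\frac1L\int_0^L\la B(S(\sigma)f,S(\sigma)f'),S(\sigma)f''\ra\,d\sigma\Big|\le b(L,\e)\|f\|_s\|f'\|_s\|f''\|_0,
$$
where $\lim_{L\to\infty}\limsup_{\e\to0}b(L,\e)=0$.
\end{lem}

\begin{proof}
Write $\xi=pk+\e\eta$, so that $Y$ has symbol $i(\eta,p)$. Restricting $f$ and $f'$ to $|\eta|+|p|\le R_1$ costs $O(R_1^{-s})$. We may therefore fix two harmonics $p,p'$ and three branches, with $(\eta,\eta')$ in a bounded set. The form becomes
$$
\iint\mathcal K(\eta,\eta')\hat f(\eta)\hat f'(\eta')\overline{\hat f''(\eta+\eta')}\,d\eta\,d\eta',\qquad |\mathcal K|\le C|(B(W_P,W_{P'})|W_{P''})|\min\Big(1,\frac2{L|\Phi_\e|}\Big),
$$
where $\Phi_\e=(\l''-\l-\l')/\e$. By the inequalities of H\"older and Young, its norm on $L^2\times L^2\times L^2$ is at most $\|\mathcal K\|_{L^4}$.

On each branch, $\l(pk+\e\eta)=\l(pk)+\e\dot\l(\eta)+o(\e)$. At a harmonic mode, $\dot\l(\eta)=v\cdot\eta$. At the origin, $\mathcal F=0$ shows that $\dot\l$ is $\pm|\eta|/\sqrt2$ or $\pm(|\eta|^2-\eta_1^2/2)^{1/2}$. So either $|\Phi_\e|\to\infty$, or the limiting points are resonant and
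$$
\Phi_\e\to\Phi_0=\dot\l''(\eta+\eta')-\dot\l(\eta)-\dot\l'(\eta').
$$
The function $\Phi_0$ is analytic on the connected set where $\eta$, $\eta'$ and $\eta+\eta'$ are nonzero. Hence it is nonzero almost everywhere, or identically zero. In the second case, the three functions $\dot\l,\dot\l',\dot\l''$ coincide and are additive, hence linear. The limiting points are then harmonic modes with the same velocity, and $\mathcal K\to0$ by Lemma \ref{harm}(b). In all cases we conclude by dominated convergence, first in $\e$ and then in $L$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

We may assume $\nu<3/2$. The equation is semilinear, so the solution continues as long as $\|u\|_s$ is bounded. Write $u=u^a+\e U$. Then $\|U(0)\|_s\le C$ and
$$
\L U=\Lambda U+\e\big(2B(u_1+\e u_2,U)+B(U,U)-R\big).
$$
Suppose that $\|U\|_s\le K$ on $[0,t_\e]\subset[0,T/\e]$. We show that $\|U\|_s\le K_0$ there for $\e<\e_0(K)$, with $K_0$ independent of $K$. The theorem then follows by continuity, with $K=2K_0$. Below, $\e K\le1$ and $C$ does not depend on $K$. Limits are taken along arbitrary sequences of data and of times $t_\e$, so they are uniform.

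\medskip
\textbf{The static part.} Let $j\in\{s-1,s\}$ and $U_s=\Pi_s(a_1-u_1(0))$. We have
$$
\mathcal I(u)-\mathcal I(u^a)=\e\Pi_sU+\e^2\Pi_s\big((u^a_m\cdot U_m+\tfrac\e2|U_m|^2)\se\big).
$$
Proposition \ref{wkb} therefore gives
$$
\|\Pi_sU(t)-U_s\|_j\le C\e(1+\|U(t)\|_j).
$$
In particular $\|\Pi_sU\|_s\le C$. Smooth multipliers which are homogeneous of degree zero are bounded on $L^2(\R^3,|x|^{2\nu}dx)$ for $0\le\nu<3/2$ \cite{St}. We apply this to $V_{10}$ and to $\Pi_s$, and use \eqref{a1}. This gives $\|\la x\ra^\nu U_s\|_s\le C$. Since $c\ne0$, it follows that $\|\Lambda U_s\|_s\le C\la t\ra^{-\nu}$. Thus $w=\Pi U$ satisfies
\begin{equation}\label{eqw}
\L w=\Pi\Lambda w+f_0+\e\Pi B(w,w),\qquad \|f_0\|_j\le C\big(\la t\ra^{-\nu}+\e+\e\|w\|_j\big).
\end{equation}
By Proposition \ref{lin}(b), $w$ is almost free.

\medskip
\textbf{The quadratic term.} Write $w=w^1+w^2+w^3$, where each term solves the linear equation of Proposition \ref{lin}. The respective sources are $f_0$, $\e(1-N)\Pi B(w,w)$ and $\e NB(w,w)$, and $w^2(0)=w^3(0)=0$. Then $\|w^2\|_s+\|w^3\|_s\le C_K$.

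On the support of $N$ we have $|\xi|\le|\xi-pk|$ for all $p$, so $\|\la D\ra Nz\|_0\le C\|z\|_1$. The identity \eqref{Nid} with $u=u'=w$ gives
$$
\big\|N\big[B(w,w)+\tfrac\e2\L(|w_m|^2\se)\big]\big\|_0\le C_K\e .
$$
Hence $w^3+\frac{\e^2}2N(|w_m|^2\se)$ solves the linear equation with datum and source $O_K(\e^2)$ in $L^2$. So $\|w^3\|_0\le C_K\e$.

For $w^2$ we use Proposition \ref{lin}(b). We must estimate $\e\int_0^t\la B(w,w),z\ra$ for an almost free $z=\Pi z$. Up to $O_K(\e L)$, we may replace the integrand at time $t'$ by its mean over $[t',t'+L]$. Since $w$ and $z$ are almost free, we may then replace them by $S(\sigma)w(t')$ and $S(\sigma)z(t')$, at a cost $o(1)$. Here we use that $w$ and $S(\sigma)w$ are bounded in $L^\infty$. By Lemma \ref{avg}, what remains is at most $C_Kb(L,\e)$. Letting $\e\to0$ and then $L\to\infty$ gives $\sup_t\|w^2\|_0\to0$.

\medskip
\textbf{Conclusion.} By interpolation, $\sup_t\|w^2+w^3\|_{s-1}\le1$ for $\e<\e_0(K)$. Proposition \ref{lin}(a), applied to $w^1$, gives
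$$
\|w(t)\|_{s-1}\le C+C\e\int_0^t\|w\|_{s-1}.
$$
Hence $\|w\|_{L^\infty}\le C\|w\|_{s-1}\le C$. The tame estimate now gives $\|B(w,w)\|_s\le C\|w\|_s$. We apply Proposition \ref{lin}(a) to \eqref{eqw} with $j=s$, and Gronwall's lemma gives $\|w\|_s\le C$. So $\|U\|_s\le K_0$ and $\|u-u_0\|_s\le C\e$. Setting $\theta=0$ gives the theorem. \qed

\section{Instability on the upper branch}

We now take $\o=\l_1(k)$.

\subsection{A decay into two opposite waves}

\begin{prop}\label{triad}
For almost every $k$ with $|c|<1/\sqrt2$, there are modes $\beta^\pm=(\l_2(\xi^\pm),\xi^\pm)$, with eigenvectors $W^\pm$, such that $\beta^++\beta^-=\beta$ and:

{\rm(a)} $v(\beta^\pm)=c\pm a_\pm\mathbf n$, where $a_\pm>0$ and $\mathbf n$ is a unit vector;

{\rm(b)} $\sC(\overline W,W^+,W^-)\ne0$;

{\rm(c)} the matrix $\A(\xi)-\l$ is invertible at $(\l,\xi)=n^+\beta^++n^-\beta^-$, for every $(n^+,n^-)\in\Z^2$ other than $(0,0)$, $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,1)$.
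\end{prop}

\begin{proof}
The set of $k$ for which such modes exist is the projection of a Borel set, hence measurable. It is invariant under rotations about $e_1$. We work in the plane spanned by $e_1,e_2$, and write $k=\rho\hat k$ with $|\hat k|=1$. By Fubini's theorem, it is enough to exclude countably many $\hat k$ and, for each remaining one, countably many $\rho>0$.

\emph{Step 1: the resonant curve.} Let $\xi^\pm=k/2\pm\eta$ and $v^\pm=\nabla\l_2(\xi^\pm)$, and consider the equation
$$
\l_2(\xi^+)+\l_2(\xi^-)=\o .
$$
The left side is at most $|k|<\o$ for $\eta\in\{0,\pm k/2\}$, and it tends to infinity with $\eta$. Lemma \ref{branches} gives $\xi\cdot\nabla\l_2\ge\l_2$ and $|v^\pm|\le1$. So, at a solution,
$$
\eta\cdot(v^+-v^-)=\xi^+\cdot v^++\xi^-\cdot v^--\tfrac12k\cdot(v^++v^-)\ge\o-|k|>0 .
$$
There is therefore exactly one solution $\eta(\rho,\alpha)$ with polar angle $\alpha$. It is analytic on $\R\times\T$. The function
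$$
\Theta(\rho,\alpha)=\rho^{-1}(v^++v^--2c)\cdot\d_\alpha\eta
$$
is analytic too, and $\Theta(\rho,\alpha+\pi)=-\Theta(\rho,\alpha)$.

We claim that (a) holds at every zero of $\Theta$ with $\rho\ne0$ and $|c|<1/\sqrt2$. Since $(v^+-v^-)\cdot\d_\alpha\eta=0$, both vectors $v^\pm-c$ are orthogonal to $\d_\alpha\eta$, hence collinear. Moreover
$$
\xi^\pm\cdot(v^\pm-c)\ge\l_2(\xi^\pm)-c\cdot\xi^\pm>0 .
$$
Suppose that they point the same way, with $|v^+-c|\ge|v^--c|$, say. Adding the two inequalities gives $\o-c\cdot k\le k\cdot(v^+-c)$. Then $\o\le|k|$, which is false.

\emph{Step 2: the limit $\rho=0$.} Now $\eta$ runs over the curve $\l_2=1$. With $q=2-|\eta|^2\in[\frac12,1]$ and $\Delta=1+q^2+(1-q)^3$, the equation $\mathcal F=0$ gives
$$
\eta_1^2=\frac1q-q,\qquad \eta_2^2=2-\frac1q,\qquad \nabla\l_2(\eta)=\frac1\Delta\big(\eta_1,(1+q^2)\eta_2\big).
$$
Also $\l_1(k)=2+(|k|^2+k_1^2)/8+O(|k|^4)$. Therefore $\Theta(0,\alpha)=\hat k\cdot\Xi'(\alpha)$, where
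$$
\Xi=\nabla\l_2(\eta)-2\l_1''(0)\eta=\Big(\eta_1\Big(\frac1\Delta-1\Big),\ \eta_2\Big(\frac{1+q^2}\Delta-\frac12\Big)\Big).
$$
The vector $\Xi'$ never vanishes. Where $\eta_1\ne0$, $\eta_2$ is a coordinate on the curve, and $d\Xi_2/d\eta_2>0$ because $(1+q^2)/\Delta$ exceeds $1/2$ and increases with $q$. Where $\eta_1=0$, we have $d\Xi/d\eta_1=(-\frac12,0)$.

We now check that each of the following events occurs for at most countably many $\alpha$.

(i) \emph{$\Xi'$ is parallel to $\Xi''$ or to $\nabla\l_2(\eta)$.} Both conditions are analytic. The first is not an identity, since $\Xi'\neq0$ and $\Xi'(\alpha+\pi)=-\Xi'(\alpha)$. The second fails where $\eta_1=0$.

(ii) \emph{Condition {\rm(b)} fails.} Up to nonzero factors, $m_W=(0,1,i)$, $h_{W,1}=0$ and $W^\pm=(\pm E,h,m)$. Off the axes, \eqref{eig} and \eqref{pol} give $m=(0,1,i-i/q)$ and $h_1=-\eta_1\eta_2/(1-q)$. So $\sC=2h_1\,\overline{m_W}\cdot m=2h_1\eta_2^2\ne0$.

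(iii) \emph{Condition {\rm(c)} fails for a pair with $n^++n^-\ne0$.} The lattice point is $(a,b\eta)$, with $a=n^++n^-$ and $b=n^+-n^-$. If $b=0$, it is characteristic only for $a=\pm2$, which is an excluded pair. Let $b\ne0$. If the determinant vanishes for infinitely many $\alpha$, it vanishes identically. Then $|a|=\l_j(b\eta)$ on the whole curve, for one $j$. We compare $\eta=e_2$ with $\eta=\sqrt{3/2}\,e_1$, using Lemma \ref{branches}. The case $j=3$ is impossible, as $\l_3<1$ on the axis $e_1$. The case $j=1$ is impossible, as $\l_1$ increases with $r$ and $\gamma$. If $j=2$, the first point gives $|a|=|b|$, and the second then gives $|b|=1$. This is again an excluded pair.

We take $\hat k$ not orthogonal to $\Xi'(\alpha)$ for any of these $\alpha$. This excludes countably many directions. The zeros of $\Theta(0,\cdot)$ are then simple, they avoid (ii) and (iii), and they satisfy $\hat k\cdot\nabla\l_2(\eta)\ne0$.

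Consider the following countable family of analytic functions of $(\rho,\alpha)$. It consists of $|\sC(\overline W,W^+,W^-)|^2$ and of the determinants in (c), divided by $\rho^3$ when $n^++n^-=0$. In this last case the determinant is $\pm\l^3\mathcal F$, with $\l/\rho\to n^+\hat k\cdot\nabla\l_2(\eta)$ and $\mathcal F\ne0$ in the limit. So no function of the family vanishes at a zero of $\Theta(0,\cdot)$.

\emph{Step 3: continuation in $\rho$.} The zero set of $\Theta$ is well defined in the cylinder $\R\times(\R/\pi\Z)$. By Puiseux's theorem, near each non-isolated point it is a finite union of branches, each parametrized analytically and injectively by an open interval. Gluing the branches gives a one-dimensional analytic manifold, mapped properly into the cylinder.

The part of this manifold above $\rho\ge0$ has an odd number of boundary points, because $\Theta(0,\cdot)$ has simple zeros and is $\pi$-antiperiodic. A compact component has zero or two boundary points. So some component is a half-line which starts at $\rho=0$, and along which $\rho\to\infty$. Each function of the family is analytic on this half-line and nonzero at its origin, so it has countably many zeros there. Thus all but countably many $\rho>0$ are attained at a zero of $\Theta$ where (b) and (c) hold. Step 1 gives (a).
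\end{proof}

\subsection{The linearized profile equation}

Fix $k$ as in Proposition \ref{triad}. We use profiles $V(t,x,\varphi^+,\varphi^-)$, evaluated at $\varphi^\pm=(\xi^\pm\cdot x-\l_2(\xi^\pm)t)/\e$. In these variables $\L=\mathbb D+\e^{-1}\mathbb L$, where $\mathbb D=\d_t+A(\d_x)$ and $\mathbb L$ acts as $i(\A(\xi)-\l)$ on each lattice point. Let $\mathbb P$ be the orthogonal projector on $\ker\mathbb L$. For a real function $g_0$, chosen below, set
$$
V_0=g_0(x-ct)We^{i(\varphi^++\varphi^-)}+c.c.
$$
By Proposition \ref{triad}(c), the linear equation
\begin{equation}\label{lp}
\mathbb P\mathbb DV=2\mathbb PB(V_0,V),\qquad V=\mathbb PV,
\end{equation}
splits into three systems, carried by $\{0,\pm\beta\}$ and by $\pm\{\beta^+,-\beta^-\}$. The first is triangular, since $\pi_0B(W,\overline W)=0$, and its solutions grow at most linearly in every Sobolev norm. The other two are complex conjugates.

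Write $V=f_+W^+e^{i\varphi^+}+f_-\overline{W^-}e^{-i\varphi^-}$ and $y=\mathbf n\cdot(x-ct)$. By \eqref{coef} and Proposition \ref{triad}(b), the product of the two coupling coefficients is $\gamma_0^2=\l_2(\xi^+)\l_2(\xi^-)|\sC|^2>0$. After multiplying $f_-$ by a constant, we get in the moving frame
\begin{equation}\label{ZS}
(\d_t+a_+\d_y)f_+=\gamma_0g_0f_-,\qquad(\d_t-a_-\d_y)f_-=\gamma_0g_0f_+ .
\end{equation}
We choose $\gamma_0g_0=\sqrt{a_+a_-}\,\zeta\sech y$. Here $\zeta\in C_c^\infty$ depends on the two transverse variables, takes values in $[0,1]$, and equals $1$ on a disc. Put
$$
\sigma=\frac{a_+a_-}{a_++a_-},\qquad b=\frac{a_+}{a_++a_-},\qquad F=\big(\sqrt{a_-}\,e^{by},\ \sqrt{a_+}\,e^{(b-1)y}\big)\sech y .
$$
Since $e^{\pm y}\sech y=1\pm\tanh y$, the pair $e^{\sigma t}F$ solves \eqref{ZS} where $\zeta=1$. We multiply it by a transverse cutoff supported in the disc, and add the complex conjugate profile. This gives a real solution $e^{\sigma t}V^\sharp(x-ct,\varphi^+,\varphi^-)\neq0$ of \eqref{lp}, with Schwartz coefficients.

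No solution grows at a faster rate. Let $\sigma'>\sigma$. For small $\eta_0>0$, the pair $e^{\sigma't}(F+\eta_0(1,1))$ is a supersolution of \eqref{ZS} for every value of $\zeta$, because $F>0$ and $\sech y\to0$ at infinity. The system preserves positivity, so its propagator is $O(e^{\sigma't})$ on $L^\infty$. The adjoint system is obtained by $y\mapsto-y$, so the same bound holds on $L^1$, and hence on $L^2$. Induction on derivatives then shows that the propagator of \eqref{lp} is $O(e^{\sigma't})$ on every Sobolev space, for every $\sigma'>\sigma$.

\subsection{Proof of Theorem \ref{th2}}

Fix an integer $K\ge s+1$, $K\geq 2$. We construct real trigonometric polynomials $V_j$ such that
$$
\mathbb LV_{j+1}+\mathbb DV_j=\sum_{l+l'=j}B(V_l,V_{l'}),\qquad j\ge0 .
$$
The equation $j=0$ is solvable, as in Section 2.2. For $j\ge1$, the equation $j-1$ determines $(1-\mathbb P)V_j$. The solvability of the equation $j$ is then \eqref{lp} for $\mathbb PV_j$, with a source made of $(1-\mathbb P)V_j$ and of the terms $B(V_l,V_{j-l})$, $0<l<j$. We take $\mathbb PV_j(0)=0$ for $j\ge1$, except that $\mathbb PV_K(0)=V^\sharp$.

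The profiles $V_j$ for $j<K$, and $V_K-e^{\sigma t}V^\sharp$, depend on the phases only through $\varphi^++\varphi^-$. They grow polynomially in $t$. For $j>K$ we have $j\sigma/K>\sigma$, so Duhamel's formula and induction give
$$
\|\d_t^nV_j(t)\|_{H^{n'}(\R^3\times\T^2)}\le C_{j,n,n'}\,e^{j\sigma t/K}\qquad\text{for all }j,n,n'.
$$

Let $\vartheta(t)=\e e^{\sigma t/K}$ and $V^J=\sum_{j\le J}\e^jV_j$. While $\vartheta\le1$, the residual of $V^J$ is at most $C_J\vartheta^J$ in the algebra $H^3(\R^3\times\T^2)$. Let $V$ be the exact profile with $V(0)=V^J(0)$. As long as $V^J-V_0$ and $V-V^J$ have norms at most $1$,
$$
\frac d{dt}\|V-V^J\|_{H^3}\le C_0\|V-V^J\|_{H^3}+C_J\vartheta^J,
$$
with $C_0$ independent of $J$. Choose $J>K$ with $J\sigma/K>C_0$. Let $\vartheta_0>0$ be small, and define $t_\e=O(|\ln\e|)$ by $\vartheta(t_\e)=\vartheta_0$. Then $V$ exists on $[0,t_\e]$ and $\|V-V^J\|_{H^3}\le C\vartheta^J$ there. Hence
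$$
(V-V_0)(t_\e)=\vartheta_0^KV^\sharp+O(\vartheta_0^{K+1})+o(1)\qquad\text{in }L^\infty .
$$

The four wave vectors $\pm\xi^+,\pm\xi^-$ are distinct. So $V^\sharp$, evaluated on the phases, has an $L^\infty(\R^3)$ norm bounded below as $\e\to0$. Also $g(\e t_\e)\to g_0$ uniformly. Fixing $\vartheta_0$ small gives $\|u(t_\e)-u_0(t_\e)\|_{L^\infty}\ge\delta_0$ for small $\e$.

It remains to check the form of the data. The construction uses only differential operators in $x$, so all $V_j(0)$ have Schwartz coefficients. The datum is \eqref{data}, with
$$
a_1(x,\theta)=\sum_{1\le j<K}\e^{j-1}V_j(0,x,\theta,0)+\sum_{K\le j\le J}\e^{j-1}V_j\Big(0,x,\frac{\xi^+\cdot x}\e,\frac{\xi^-\cdot x}\e\Big).
$$
Since $K-1\ge s$, this family satisfies \eqref{a1} for some $A_0$. \qed

\end{document}
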